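# Uniqueness in Kinetic Mean-Field Planning: Reciprocal Forces, a Sharp Short-Horizon Threshold, and Symmetry Breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study uniqueness in the mean-field planning problem for kinetic agents that interact through their drift. Bayraktar, Ding and Horikawa proved existence, asked whether the equilibrium of their Cucker–Smale model is unique, and suggested that short horizons should give uniqueness. For a class of reciprocal forces containing that model, we prove uniqueness on short horizons when the initial density is in $L^q$ with $q>3/2$ and the target has all moments. No monotonicity, convexity or weak coupling is assumed. We then show that Cucker–Smale equilibria are not unique in general: in dimension $d\ge2$ there can be three of them on arbitrarily short horizons. These examples show that the exponent $3/2$ in our quantitative criterion is sharp. Without reciprocity, uniqueness can fail on all short horizons even for fixed smooth data. For compactly supported data in the uniqueness regime, penalized equilibria converge to the true equilibrium at rate $\lambda^{-1/2}$. The main tool is a transport–entropy inequality for kinetic Schrödinger bridges.

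## 1 Introduction

This paper concerns uniqueness in the mean-field planning problem for the dynamics
$$dX_t=V_t\,dt,\qquad dV_t=[f(X_t,V_t,\mu_t)+\alpha_t]\,dt+dB_t,\qquad (X_0,V_0)\sim\mu_{\rm init}.\tag{1.1}$$
Each agent takes the population flow $\boldsymbol\mu=(\mu_t)$ as given and pays $\frac12\int_0^T|\alpha_t|^2dt$ plus a terminal cost. The terminal cost must be chosen so that the population ends at a prescribed law $\mu_{\rm fin}$.

Bayraktar, Ding and Horikawa [3] recast this as a fixed-point problem. Let $R^{\boldsymbol\mu}$ be the law of (1.1) with $\alpha=0$, and let $P^{\boldsymbol\mu}$ solve the Schrödinger bridge problem
$$\inf\{H(Q\,|\,R^{\boldsymbol\mu}):\ Q_0=\mu_{\rm init},\ Q_T=\mu_{\rm fin}\}.$$
The flow is a *mean-field equilibrium* (MFE) if $\mu_t=P^{\boldsymbol\mu}_t$ for all $t$. They prove that an MFE exists. Their leading example is the Cucker–Smale force [9] with saturated alignment,
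$$f(x,v,\mu)=\int\Phi(x-x')\Gamma(v'-v)\,\mu(dx',dv'),\qquad \Phi(x)=\frac{\kappa}{(1+|x|^2)^{\beta}},\quad \Gamma(v)=\frac{v}{\sqrt{1+|v|^2}}.\tag{1.2}$$
Uniqueness for (1.2) is left open in [3, Remark 2.13]. Section 5 of that paper suggests that the best-response map may be a contraction for small $T$.

In planning, however, a short horizon does not make the interaction weak. Crossing a unit distance in time $T$ takes accelerations of order $T^{-2}$. A bounded force then changes an agent's cost by order $T^{-1}$, so its influence grows as $T\to0$.

Our first result is that uniqueness nevertheless holds for *reciprocal* forces, those of the form $f_0-\nabla_vW*\mu$ with $W$ even. This class contains (1.2) and smooth attraction–repulsion forces.

**Theorem 1 (Theorem 2.4).** *Let the force be reciprocal, let $\mu_{\rm init}$ have a density in $L^q$ with $q>3/2$, and let $\mu_{\rm fin}$ have all moments. Then the MFE is unique for all small $T$.*

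The coupling may be arbitrarily strong, and the supports need not be convex or connected. The second result answers the question of [3] in the negative.

**Theorem 2 (Theorem 2.6).** *Let $d\ge2$ and $\kappa,\beta>0$. For every small $T$ there are smooth marginals, supported in a fixed ball, for which (1.2) has at least three MFEs. For each $q<3/2$ their densities stay bounded in $L^1_vL^q_x$ as $T\to0$.*

In this example two groups must reach two destinations, and both pairings have the same kinetic cost. Alignment then favours whichever pairing the others use.

Reciprocity cannot be dropped either. In particular, the contraction property suggested in [3] fails in the class of drifts considered there.

**Theorem 3 (Theorem 2.7).** *There are a smooth bounded drift and smooth marginals, all independent of $T$, with at least two MFEs for every small $T$.*

Lacking uniqueness, [3] estimates only how far a penalized equilibrium is from being its own best response. We can bound its distance to the equilibrium itself.

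**Theorem 4 (Theorem 2.8).** *For compactly supported marginals with bounded densities and small $T$, every equilibrium with entropy penalty $\lambda$ is within $C\lambda^{-1/2}$ of the unique MFE.*

### 1.1 Related literature

**Uniqueness.** The general uniqueness theorems for planning that we know rely on a separable Hamiltonian and a monotone coupling [13, 15, 16]. Neither is available for (1.2). For games with a prescribed terminal cost, short-time uniqueness and examples of multiplicity are given in [2]; see [17] for symmetry breaking in a discrete-choice game. The example of non-uniqueness in [3, Appendix A.2] uses a resonant harmonic force whose strength grows like $T^{-2}$. To our knowledge, Theorems 1–4 are new.

**Gradient structure.** We compare two equilibria by testing each against the other, as Lasry and Lions do [13]. For overdamped particles with gradient interaction, it is classical that the work of the force can be integrated by parts; see [10] and, for the cooperative Schrödinger problem, [1]. Lemma 4.2 is a kinetic, non-cooperative version of that computation.

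**Concentration of entropic plans.** Second derivatives of entropic potentials are conditional covariances [7]. Pointwise bounds on them give stability of plans [8], but such bounds can fail for rough marginals. We use only their averages. This idea comes from the stability theory of Brenier maps [4, 6, 14]. The passage from exponential moments to transport inequalities follows [5].

**Kernel estimates.** Shifting paths by a cubic polynomial is the device behind kinetic Bismut formulas [12]. Applied to bridges, it gives a short-time form of the score bound [3, Theorem 2.28] and a one-sided second-order bound (Lemma 4.1).

### 1.2 Organization of the paper

Section 2 states the assumptions and results. Section 3 outlines the arguments, and Section 4 gives the proofs. Section 5 lists what remains open. Appendix A proves two lemmas and Theorem 2.7.

## 2 Settings and main results

### 2.1 Notation

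Points of $\mathbb R^{2d}$ are written $z=(x,v)$ and $w=(y,u)$. The canonical process on $\Omega=C([0,T];\mathbb R^{2d})$ is $Z=(X,V)$, and $Q_t$ is the time-$t$ marginal of $Q$. We write $H$ for relative entropy, $\mathcal W_1$ for the Wasserstein distance, and $\|\nu\|$ for the total mass of $|\nu|$. We use the standard inequalities
$$\|Q-P\|^2\le2H(Q|P),\qquad \int\Big(\frac{d(Q-P)}{d(Q+P)}\Big)^2d(Q+P)\le2H(Q|P).\tag{2.1}$$
For a density $p$ on $\mathbb R^{2d}$ and $q\in[1,\infty]$, set
$$\|p\|_{1,q}:=\int\|p(\cdot,v)\|_{L^q(\mathbb R^d)}\,dv .$$
For densities supported in a given ball, this is at most a constant times $\|p\|_{L^q(\mathbb R^{2d})}$.

A drift $b(t,z)$ is *regular* if it is continuous, $C^2$ in $z$, and $b,\nabla b,\nabla^2b$ are bounded. We write $R^b$ for the law of $dX=V\,dt$, $dV=b\,dt+dB$ started from $\mu_{\rm init}$. Unless stated otherwise, $C$ depends only on $d$ and on bounds for the force. It does not depend on $T$.

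### 2.2 Hard constraint problem

The following assumption, taken from [3], is in force throughout.

**Assumption 2.1.** The marginals have densities $p_{\rm init},p_{\rm fin}$, and $\log p_{\rm fin}\in L^1(\mu_{\rm fin})$. The law $\mu_{\rm fin}$ has a second moment, and $\int e^{\theta|z|^2}d\mu_{\rm init}<\infty$ for some $\theta>0$.

We use three known facts.

**(F1)** ([11]; [3, Lemma 2.1].) If $Q_0=\mu_{\rm init}$ and $H(Q|R^0)<\infty$, then $dV=a_t\,dt+dB$ under $Q$ for an adapted process $a$. For bounded $b$,
$$H(Q|R^b)=\tfrac12E^Q\int_0^T|a_t-b(t,Z_t)|^2dt.$$

**(F2)** ([3, Proposition 2.9 and Remark 2.14].) For regular $b$, the bridge problem for $R^b$ has a unique minimizer $P^b=\varphi(Z_0)\psi(Z_T)R^b$. Here $\log\varphi\in L^1(\mu_{\rm init})$, $\log\psi\in L^1(\mu_{\rm fin})$, and $\psi$ is unique up to a constant factor. Consequently, if $Q$ is as in (F1), $Q_T\ll\mu_{\rm fin}$ and $\log\psi\in L^1(Q_T)$, then
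$$H(Q|R^b)-H(P^b|R^b)=H(Q|P^b)+\int\log\psi\,d(Q_T-\mu_{\rm fin}).\tag{2.2}$$

**(F3)** ([3, Theorems 2.12 and 2.20].) If $f$ is bounded and Lipschitz in $(z,\mu)$, with $\mathcal W_1$ as the metric in $\mu$, then an MFE exists. So does an equilibrium of each penalized problem of Section 2.3.

For a path law $Q$, put $b[Q](t,z):=f(z,Q_t)$. We call $P$ an *equilibrium* if $P=P^{b[P]}$. Taking marginal flows is a bijection from equilibria to MFEs.

**Assumption 2.2 (reciprocal forces).** We have
$$f(z,\mu)=f_0(z)-\int\nabla_vW(z-z')\,\mu(dz'),$$
where $W\in C^3(\mathbb R^{2d})$ is even, $f_0\in C^2$, and for some $A$,
$$|\nabla_x^i\nabla_v^jW(x,v)|\le A(1+|v|)^{1-j}\quad(i+j\le3),\qquad |\nabla^jf_0|\le A\quad(j\le2).$$

Under this assumption (F3) applies, and $b[Q]$ is regular with bounds independent of $Q$.

**Example 2.3.** The model (1.2) corresponds to $W=\Phi(x)\sqrt{1+|v|^2}$. The force $-\int\nabla\mathcal U(x-x')\,d\mu$ corresponds to $W=v\cdot\nabla\mathcal U(x)$, for even $\mathcal U\in C^4$ with bounded derivatives. Sums of such forces are allowed.

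**Theorem 2.4.** *Let Assumption 2.2 hold.*

1. *If $p_{\rm init}\in L^q(\mathbb R^{2d})$ for some $q>3/2$ and $\mu_{\rm fin}$ has moments of all orders, there is $T_0>0$ such that the MFE is unique for every $T\le T_0$.*
2. *For each $L\ge1$ there is $c=c(A,d,L)\in(0,1]$ with the following property. If both marginals are supported in $\{|z|\le L\}$ and, for some $q\in[1,\infty]$,*
$$T+\|p_{\rm init}\|_{1,q}\,T^{2-3/q}\le c,\tag{2.3}$$
*then the MFE is unique.*

**Proposition 2.5.** *For (1.2) with $\beta=0$, the MFE is unique for all marginals whenever $(\kappa d+2\kappa^2)T<1$.*

Once the communication weight depends on distance, no horizon works for all marginals.

**Theorem 2.6.** *Let $d\ge2$ and let $f$ be (1.2) with $\kappa,\beta>0$. There are $T_1,C>0$ such that, for every $T\le T_1$, some smooth densities supported in $\{|z|\le3\}$ admit at least three MFEs and satisfy*
$$\|p_{\rm init}\|_{1,q}+\|p_{\rm fin}\|_{1,q}\le C\big(1+T^{3/q-2}|\log T|^{2/q}\big)\qquad\text{for all }q\in[1,\infty].$$

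Thus (2.3) is sharp up to a constant for $q=\infty$, and up to a logarithm for $3/2\le q<\infty$. Bounds on the supports and on $\|p_{\rm init}\|_{1,q}$ determine a horizon of uniqueness if $q>3/2$, and do not if $q<3/2$. The marginals in Theorem 2.6 depend on $T$, as Theorem 2.4 requires.

**Theorem 2.7.** *Let $d\ge2$. Let $\mu_{\rm init}$ be centered with a bounded, compactly supported density, and let $\mu_{\rm fin}$ be its translate by $(e_1,0)$. There is a bounded drift $f$, smooth in $z$ with bounded derivatives and $\mathcal W_1$-Lipschitz in $\mu$, which has at least two MFEs for every sufficiently small $T$.*

### 2.3 Soft constraint problem

A *$\lambda$-equilibrium* is a law $P^\lambda$ that minimizes
$$Q\mapsto H(Q|R^{b[P^\lambda]})+\lambda H(Q_T|\mu_{\rm fin})$$
over laws with $Q_0=\mu_{\rm init}$.

**Theorem 2.8.** *In the setting of Theorem 2.4(2), assume that $p_{\rm fin}$ is bounded, and let $\hat P$ be the equilibrium. There are $C',\lambda_0$, depending on $T$ and the data, such that every $\lambda$-equilibrium with $\lambda\ge\lambda_0$ satisfies*
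$$H(P^\lambda|\hat P)\le C'\lambda^{-1},\qquad \mathcal W_1(P^\lambda,\hat P)\le C'\lambda^{-1/2}.$$

### 2.4 A transport–entropy inequality

Since velocities are of order $1/T$, we measure signed measures on $\mathbb R^{2d}$ by
$$\|\nu\|_T:=\sup\Big\{\int g(x,Tv)\,d\nu:\ |g|\le1,\ \operatorname{Lip}(g)\le1\Big\}.$$
Put $E_L:=\{|Z_0|\le L,\ |Z_T|\le L\}$ and $\varrho_L:=\int_{|v|\le L}\|p_{\rm init}(\cdot,v)\|_{L^q}\,dv$.

**Theorem 2.9.** *Let $T\le1$, let $b$ be regular, and let $P=P^b$. Let $L\ge1$ satisfy $\mu_{\rm fin}(|w|\le L)>0$. For every $Q$ with $Q_0=\mu_{\rm init}$,*
$$\sup_{t\le T}\|Q_t-P_t\|_T^2\le C\Big[L^{d+2}\big(T^2+\varrho_LT^{3-3/q}\big)+(P+Q)(E_L^c)\Big]H(Q|P).$$

## 3 Overview of the proofs

### 3.1 Theorems 2.4 and 2.8

Testing two equilibria against each other bounds $H(P^1|P^2)$ by an expression containing their controls, which are of size $T^{-2}$. For reciprocal forces, the terms with the controls combine into a time derivative. Its integral vanishes because the flows agree at both ends. In essence, what remains is
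$$H(P^1|P^2)\lesssim T^{-1}\sup_t\|P^1_t-P^2_t\|_T^2 .$$
Pinsker's inequality is too weak to absorb $T^{-1}$. Theorem 2.9 absorbs it when $3-3/q>1$, that is, when $q>3/2$. For a penalized equilibrium, the same comparison has two extra terminal terms, and the penalty controls both.

### 3.2 Theorem 2.9

Given the starting point, the displacement of an agent is essentially $T^3$ times the score of the reference kernel. The exponential moments of the score are bounded by second differences of a Schrödinger potential. These can be large at individual points, but they telescope when integrated in $x$. Hölder's inequality then brings in $\varrho_L$.

### 3.3 Theorem 2.6

A small fraction $m$ of the population starts near one hyperplane and ends near an orthogonal one, so two pairings of sources and destinations have equal kinetic cost. We compute that an agent saves order $m/T$ by adopting the majority's pairing. If the clusters are thinner than $mT^2$, this saving decides the choice. Each pairing then defines a convex set preserved by the best response.

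## 4 Proofs

### 4.1 Proof of Theorem 2.9

#### Step 1: Bridges

Let $T\le1$ and $\vartheta(s):=3s^2-2s^3$. For endpoints $z,w$, put $D=D(z,w):=y-x-\frac T2(v+u)$. The transition density for $b=0$ is
$$p^0(z,w)=c_dT^{-2d}\exp\Big(-\frac{6|D|^2}{T^3}-\frac{|u-v|^2}{2T}\Big).\tag{4.1}$$
The corresponding bridge $R^0_{z,w}$ is Gaussian. Its mean $\gamma=(\gamma^x,\gamma^v)$ is given, for $s\in[0,1]$, by
$$\gamma^x_{Ts}=x+Tsv+\tfrac{Ts^2}{2}(u-v)+\vartheta(s)D,\qquad \gamma^v_{Ts}=v+s(u-v)+\frac{\vartheta'(s)}{T}D.\tag{4.2}$$
For any path let $U:=V-\gamma^v$, with $\gamma$ computed from that path's endpoints. If $\dot X=V$, then $X=\gamma^x+\int_0^\cdot U\,dt$. The law of $U$ under $R^0_{z,w}$ does not depend on $(z,w)$.

For regular $b$, set
$$\mathcal E_b:=\exp\Big(\int_0^Tb\cdot dV-\tfrac12\int_0^T|b|^2dt\Big),\qquad \Theta^b(z,w):=\log E^0_{z,w}[\mathcal E_b].$$
By Girsanov's theorem, $p^b:=p^0e^{\Theta^b}$ is a transition density for the drift $b$, and $R^b_{z,w}:=e^{-\Theta^b}\mathcal E_bR^0_{z,w}$ are its bridges. They are also the bridges of $P^b$. The next lemma is proved in Appendix A.1.

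**Lemma 4.1.** *Let $L\ge1$ and $|z|,|w|\le L$.*

1. *$|\Theta^b(z,w)|\le CL/T$.*
2. *Let $\zeta$ be $\|U\|_\infty$, or $|\int_0^Tg\cdot dU|$ with $g$ predictable and $|g|\le1$. Then $E^b_{z,w}\exp(\zeta^2/(CL))\le2$.*
3. *There is $\Lambda(z,w)\in\mathbb R^{4d}$ with $|\Lambda|\le CL/T^2$ such that, for all $h\in\mathbb R^{4d}$,*
$$\Theta^b((z,w)+h)\ge\Theta^b(z,w)+\Lambda\cdot h-CL|h|^2/T^3 .$$
*In particular, $\log p^b$ is $CL/T^3$-Lipschitz on $\{|z|,|w|\le L\}$.*

#### Step 2: Averaged concentration of the score

Write $z+h$ for $(x+h,v)$. Let $\Xi(z,w):=12D+T^3\Lambda_x$, where $\Lambda_x$ is the $x$-block of $\Lambda$. For $|z|\le CL$ and $|w|\le L$, formula (4.1) and Lemma 4.1(3) give
$$|\Xi-12D|\le CLT,\qquad \log p^b(z+h,w)\ge\log p^b(z,w)+T^{-3}\big(h\cdot\Xi-CL|h|^2\big).\tag{4.3}$$

Put $\mathsf u(z):=\int_{|w|\le L}p^b(z,w)\psi(w)\,dw$. It is finite and positive at some point, hence everywhere, because $\log p^b$ is locally bounded. Moreover, $\log\mathsf u$ is $CL/T^3$-Lipschitz on balls of radius $CL$.

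Let $P_z$ be the mixture of the bridges $R^b_{z,w}$ with weights $\mathbf 1_{|w|\le L}\,p^b(z,w)\psi(w)\,dw/\mathsf u(z)$. This is the law $P$ conditioned on $Z_0=z$ and $|Z_T|\le L$. Primes denote independent copies under $P_z$. For $r>0$, define
$$M_i(z,r):=\log E_z\cosh\big(r(\Xi_i-\Xi_i')\big)=\log E_ze^{r\Xi_i}+\log E_ze^{-r\Xi_i}\ge0 .$$
Since $|\Xi|\le CL$, we have $M_i\le C\min(L^2r^2,Lr)$. We claim that, for $|v|\le L$,
$$\int_{[-L,L]^d}M_i((x,v),r)\,dx\le CL^{d+1}T^3r^2 .\tag{4.4}$$

For $r\ge T^{-3}$ this follows from $M_i\le CLr$. Otherwise, apply (4.3) with $\pm h$, where $h=T^3re_i$, to get
$$M_i(z,r)\le\log\mathsf u(z+h)+\log\mathsf u(z-h)-2\log\mathsf u(z)+CLT^3r^2 .$$
For a Lipschitz function $F$ on the line, the integral of a second difference reduces to boundary terms:
$$\Big|\int_{-L}^L[F(s+a)+F(s-a)-2F(s)]\,ds\Big|\le2a^2\operatorname{Lip}(F).$$
Using this in the variable $x_i$, with $a=T^3r$, proves (4.4).

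Interpolate (4.4) with $M_i\le CL^2r^2$, apply Hölder's inequality in $x$, and integrate in $v$. This gives
$$\int_{|z|\le L}M_i(z,r)\,\mu_{\rm init}(dz)\le CL^{d+2}\varrho_LT^{3-3/q}r^2 .\tag{4.5}$$

#### Step 3: From the score to the path

Let $G=g(X_t,TV_t)$ with $|g|\le1$ and $\operatorname{Lip}(g)\le1$. Set $\bar G(z):=E_zG$ for $|z|\le L$, and $\bar G(z):=0$ otherwise. By (4.2) and (4.3), two independent paths under $P_z$ satisfy
$$|G-G'|\le C\sum_i|\Xi_i-\Xi_i'|+CT\zeta,\qquad \zeta:=L+\|U\|_\infty+\|U'\|_\infty .$$
Lemma 4.1(2) gives $\log E_z\cosh(a\zeta)\le CL^2a^2$. We also have $\cosh(\sum_{j\le n}a_j)\le\frac1n\sum_j\cosh(na_j)$, and $\log(\frac1n\sum_jA_j)\le\sum_j\log A_j$ when all $A_j\ge1$. By Jensen's inequality and symmetry,
$$0\le\log E_ze^{r(G-\bar G(z))}\le\log E_z\cosh\big(r(G-G')\big)\le\sum_iM_i(z,Cr)+CL^2T^2r^2 .$$
By (4.5), the integral of this over $|z|\le L$ against $\mu_{\rm init}$ is at most $\sigma^2r^2$, where
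$$\sigma^2:=CL^{d+2}(T^2+\varrho_LT^{3-3/q}).$$

Since $Q_0=P_0$, we have $\int G\,d(Q-P)=\int(G-\bar G(Z_0))\,d(Q-P)$. We split this integral along $E_L$.

On $E_L$ the integral against $P$ is zero. For the integral against $Q$, apply the Donsker–Varadhan inequality conditionally on $(Z_0,\mathbf 1_{E_L})$. The chain rule for entropy then gives
$$r\int_{E_L}(G-\bar G(Z_0))\,dQ\le H(Q|P)+\sigma^2r^2 .$$
Optimizing in $r$ bounds this part by $2\sigma\sqrt{H(Q|P)}$.

On $E_L^c$, (2.1) and the Cauchy–Schwarz inequality give the bound $2\sqrt{2H(Q|P)\,(P+Q)(E_L^c)}$. Adding the two parts proves the theorem. ∎

### 4.2 Proof of Theorem 2.4 and Proposition 2.5

#### Step 1: Eliminating the controls

Let $P^1,P^2$ start from $\mu_{\rm init}$ and have finite entropy with respect to $R^0$. Write $b^i=b[P^i]$, $R^i=R^{b^i}$ and $\nu_t=P^1_t-P^2_t$. Set $\langle k\rangle_t:=\iint k(z-z')\,\nu_t(dz)\nu_t(dz')$ and
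$$\mathcal B:=\big[H(P^2|R^1)-H(P^1|R^1)\big]+\big[H(P^1|R^2)-H(P^2|R^2)\big].$$
If both laws are equilibria, the first bracket is nonnegative and (2.2) identifies the second. Hence
$$H(P^1|P^2)\le\mathcal B,\qquad \nu_T=0.\tag{4.6}$$

**Lemma 4.2.** *Under Assumption 2.2,*
$$\mathcal B+\tfrac12\langle W\rangle_T=\frac12\int_0^T\Big[\langle v\cdot\nabla_xW+\Delta_vW\rangle_t-\int(b^1-b^2)\cdot(b^1+b^2)\,d\nu_t\Big]dt .$$

*Proof.* Let $a^i$ be the drift of $V$ under $P^i$. Expanding the squares in (F1) gives
$$\mathcal B=\int_0^T\Big[I_t-\tfrac12\int(|b^1|^2-|b^2|^2)\,d\nu_t\Big]dt,$$
where
$$I_t:=E^1[(b^1-b^2)(t,Z_t)\cdot a^1_t]-E^2[(b^1-b^2)(t,Z_t)\cdot a^2_t].$$
Under $P^i\otimes P^j$, Itô's formula shows that $W(Z_t-Z_t')$ has drift
$$(v\cdot\nabla_xW+\Delta_vW)(Z_t-Z_t')+\nabla_vW(Z_t-Z_t')\cdot(a^i_t-a'^{\,j}_t).$$
All terms are integrable, because $\nabla_vW$ is bounded and finite entropy implies $E^i\|Z\|_\infty^2<\infty$.

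Take expectations and sum over $i,j$ with signs $(-1)^{i+j}$. Since $\nabla_vW$ is odd and $b^1-b^2=-\nabla_vW*\nu_t$, we obtain
$$\langle W\rangle_T-\langle W\rangle_0=\int_0^T\big[\langle v\cdot\nabla_xW+\Delta_vW\rangle_t-2I_t\big]dt .$$
As $\nu_0=0$, the identity follows. ∎

*Proof of Proposition 2.5.* Here $\nabla_xW=0$, $|\Delta_vW|\le\kappa d$, $|b^i|\le\kappa$ and $|b^1-b^2|\le\kappa\|\nu_t\|$. For two equilibria, (4.6), Lemma 4.2 and (2.1) give
$$H(P^1|P^2)\le(\kappa d+2\kappa^2)T\,H(P^1|P^2).$$
This entropy is finite by (2.2), so it vanishes. ∎

#### Step 2: Estimating the remaining terms

Put $S:=1+|Z_0|+|Z_T|$ and $\tau_L:=\sum_iE^i[S^4\mathbf 1_{E_L^c}]$.

**Lemma 4.3.** *Let $T\le1$ and let $L$ be as in Theorem 2.9. Suppose that $P^2$ is an equilibrium and that $P^1$ has the same bridges as $R^1$. Then $\mathcal B+\frac12\langle W\rangle_T\le\eta\,H(P^1|P^2)$, where*
$$\eta:=CL^{d+4}\big(T+\varrho_LT^{2-3/q}\big)+CL^2T^{-1}\big(\tau_L+\sqrt{\tau_L}\big).$$

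*Proof.* Write $\mathsf H=H(P^1|P^2)$. As in the preceding proof, all terms of Lemma 4.2 other than $k:=v\cdot\nabla_xW$ contribute at most $CT\mathsf H$.

By (4.2), $|TV_t|\le C_0S+T\|U\|_\infty$ for some $C_0\ge1$. Put $L':=12C_0L$. Let $\chi$ be a smooth cutoff that equals $1$ on the unit ball and vanishes outside the ball of radius $2$. Split $k=k_1+k_2$, with $k_1=k\,\chi(Tv/L')$.

*The inner part.* Assumption 2.2 gives $|\nabla_x^i\nabla_v^jk|\le C(1+|v|)^{2-j}$ for $i+j\le2$. So, as a function of $(x,Tv)$, $k_1$ has $C^2$ norm at most $CL^2T^{-2}$. In the same variables, $k_1*\nu_t$ therefore has $C^1$ norm at most $CL^2T^{-2}\|\nu_t\|_T$. Thus
$$|\langle k_1\rangle_t|\le CL^2T^{-2}\|\nu_t\|_T^2\le CL^2T^{-2}\big[L^{d+2}(T^2+\varrho_LT^{3-3/q})+\tau_L\big]\mathsf H,$$
by Theorem 2.9 applied with $P=P^2$ and $Q=P^1$.

*The outer part.* Let $\bar\mu=P^1_t+P^2_t$. By the Cauchy–Schwarz inequality and (2.1),
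$$|\langle k_2\rangle_t|\le2\mathsf H\,\|k_2(z-z')\|_{L^2(\bar\mu\otimes\bar\mu)}\le CT^{-2}\mathsf H\Big(\int_{|Tv|\ge L'/2}|Tv|^4\,d\bar\mu\Big)^{1/2}.$$
On $E_L$ we have $S\le3L$, so $|TV_t|\ge L'/2$ implies $|TV_t|\le2T\|U\|_\infty$. Under either law, Lemma 4.1(2) gives $E[\|U\|_\infty^4\mid Z_0,Z_T]\le CS^2$. The last integral is therefore at most $C(T^4L^2+\tau_L)$.

Integrating both estimates over $[0,T]$ proves the lemma. ∎

#### Step 3: Conclusion

By (4.6) and Lemma 4.3, two equilibria coincide as soon as $\eta<1$.

In part (2), $\tau_L=0$ and $\varrho_L=\|p_{\rm init}\|_{1,q}$. We choose $c$ so that (2.3) implies $\eta\le1/2$.

In part (1), $\varrho_L\le CL^d\|p_{\rm init}\|_{L^q}$. Also $\tau_L\le C_nL^{-n}$ for every $n$, with $C_n$ depending only on the marginals. Take $L=T^{-\delta}$, where $0<(2d+4)\delta<\min(1,2-3/q)$. Then $\eta\to0$ as $T\to0$. ∎

### 4.3 Proof of Theorem 2.6

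Call a path law *admissible* if it has the two prescribed marginals and $\dot X=V$ almost surely. The following lemma is proved in Appendix A.2.

**Lemma 4.4.** *Let $f$ be as in (F3), with all $b[Q]$ regular. A nonempty closed convex subset of $\mathcal P_1(\Omega)$ that is preserved by $Q\mapsto P^{b[Q]}$ contains an equilibrium.*

#### Step 1: A limiting coordination game

A *route* is a pair $(x,D)$ consisting of a starting position and a displacement. For $D\ne D'$, define
$$J(x,D;x',D'):=-\frac{(D-D')\cdot D}{|D-D'|}\int_0^1\Phi\big(x-x'+\vartheta(s)(D-D')\big)\vartheta''(s)\,ds .$$
Step 4 will show that $J/T$ is the cost saved on the first route per unit mass on the second.

For signs $i,j$, let route $ij$ lead from $3i\ell e_2$ to $4j\ell e_1$. Let $J_{ij}$ be the value of $J$ for route $++$ against route $ij$, and put $J_{++}:=0$. The four displacements have equal length, so the prefactor in $J$ is $-\frac12|D-D'|$. The data for the three cases are:

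| Route | $\lvert D-D'\rvert$ | Squared distance at time $s$ |
|---|---|---|
| $+-$ | $8\ell$ | $64\ell^2\vartheta^2$ |
| $-+$ | $6\ell$ | $36\ell^2(1-\vartheta)^2$ |
| $--$ | $10\ell$ | $64\ell^2\vartheta^2+36\ell^2(1-\vartheta)^2$ |

We have $\Phi(x)=\kappa-\kappa\beta|x|^2+O(|x|^4)$, and
$$\int_0^1\vartheta''=0,\qquad \int_0^1\vartheta^2\vartheta''=-\tfrac65,\qquad \int_0^1(1-\vartheta)^2\vartheta''=\tfrac65 .$$
Therefore $(J_{+-},J_{-+},J_{--})=\frac65\kappa\beta\ell^3(-256,\,108,\,-140)+O(\ell^5)$, and
$$\delta:=\tfrac12\big(J_{++}+J_{--}-J_{+-}-J_{-+}\big)=\tfrac{24}{5}\kappa\beta\ell^3+O(\ell^5).$$
Fix $\ell\le1/100$ such that $\delta>0$. From now on $C$ may depend on $\ell$.

#### Step 2: The marginals

We will choose small constants $\rho\le\ell/(10d)$ and $\varepsilon\le1/4$, and then let $T\to0$. Set
$$m:=T|\log T|^2,\qquad \omega:=\varepsilon mT^2 .$$
Fix a smooth even probability density supported in $[-1,1]$. A coordinate has *width* $r$ if it follows this density dilated by $r$, and is centered at $0$ unless we say otherwise.

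- The *sources* $\xi_\pm$ have independent coordinates. The coordinate $x_2$ is centered at $\pm3\ell$ and has width $\rho$. The coordinates $x_3,\dots,x_d$ have width $\rho$. The coordinate $x_1$ and all velocity coordinates have width $\omega$.
- The *destinations* $\xi'_\pm$ are defined likewise, with coordinates 1 and 2 exchanged and $3\ell$ replaced by $4\ell$.
- The *spectators* $\xi_0$ have a fixed smooth density that is even in each coordinate and supported in $\{1\le|x|\le2,\ |v|\le1\}$.

Define
$$\mu_{\rm init}:=(1-m)\xi_0+\tfrac m2(\xi_++\xi_-),\qquad \mu_{\rm fin}:=(1-m)\xi_0+\tfrac m2(\xi'_++\xi'_-).$$
Both densities have $\|\cdot\|_{1,q}$ norm at most $C_\rho(1+m\,\omega^{1/q-1})$. This is the bound in the theorem.

Let $\sigma_k$ reverse the $k$-th coordinate of both position and velocity, and let $\iota=\sigma_1\sigma_2$. The marginals are invariant under these maps, and the force is equivariant.

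#### Step 3: The invariant set

Let $N_{ij}$ be the event that a path starts in $\operatorname{supp}\xi_i$ and ends in $\operatorname{supp}\xi'_j$. Let $N$ be the union of these four events. Let $\mathcal C\subset\mathcal P_1(\Omega)$ consist of the admissible, $\iota$-invariant laws $Q$ such that
$$E^Q[\|U\|_\infty^2\mathbf 1_N]\le Mm,\qquad E^Q[\|V\|_\infty^2\mathbf 1_{N^c}]\le M,\qquad Q(N_{+-}\cup N_{-+})\le\varepsilon m .\tag{4.7}$$
Here $M$ is a large constant independent of $T$. The set $\mathcal C$ is convex. It is closed because the clusters are separated.

We construct a coupling $\tilde\pi$ of the marginals using the grid of cubes of side $T$. Divide the spectators into cells according to the cube containing $x$. Divide the sources and the destinations according to their sign and the cube containing $(x_3,\dots,x_d)$. Corresponding cells have equal mass, and we couple them independently. Then
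$$H(\tilde\pi\,|\,\mu_{\rm init}\otimes\mu_{\rm fin})\le\log(\text{number of cells})\le C|\log T| .$$
The mixture of the bridges $R^0_{z,w}$ over $\tilde\pi$ belongs to $\mathcal C$, so $\mathcal C$ is nonempty.

Now let $Q\in\mathcal C$, $b=b[Q]$ and $P=P^b$. By uniqueness in (F2), $P$ is $\iota$-invariant. Lemma 4.1(2) gives the first bound in (4.7) for $P$.

For the second bound, note that the endpoint law $\pi$ of $P$ minimizes $H(\pi|\mu_{\rm init}\otimes\mu_{\rm fin})-\int\log p^b\,d\pi$ among couplings. Comparing with $\tilde\pi$, and using (4.1) and Lemma 4.1(1), we get
$$\int|D|^2d\pi\le\int|D|^2d\tilde\pi+CT^2 .$$
Let $\phi(z):=x_1^2+x_2^2$ on the sources and destinations, and $\phi:=0$ on the spectators. The last inequality remains true with $|D|^2$ replaced by $\Upsilon:=|D|^2-\phi(z)-\phi(w)$, because the two couplings have the same marginals.

On $N$ we have $|x_1|,|y_2|\le\omega\le T^2$, so $\Upsilon=\sum_{j\ge3}D_j^2+O(T^2)$. On $N^c$ we have $\Upsilon\ge|D|^2/2$, because the spectators are far from the other clusters. Finally, $\Upsilon\le CT^2$ almost surely under $\tilde\pi$. Hence $\int_{N^c}|D|^2d\pi\le CT^2$. Together with (4.2) and Lemma 4.1(2), this gives the second bound in (4.7).

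#### Step 4: The best response follows the majority

We claim that, for $z\in\operatorname{supp}\xi_+$ and $w\in\operatorname{supp}\xi'_+$,
$$\log p^b(z,w)-\log p^b(z,\iota w)\ge\frac{\delta m}{2T}.\tag{4.8}$$

Let $b'=b[\sigma_1Q]$. By equivariance, $p^b(z,\iota w)=p^{b'}(\sigma_1z,\sigma_2w)$. Since $|\sigma_1z-z|+|\sigma_2w-w|\le C\omega$, Lemma 4.1(3) shows that the left side of (4.8) is at least
$$\Theta^b(z,w)-\Theta^{b'}(z,w)-C\varepsilon m/T .$$
By Jensen's inequality, $\Theta^b-\Theta^{b'}\ge E^{b'}_{z,w}[\log\mathcal E_b-\log\mathcal E_{b'}]$. Write $dV=\dot\gamma^vdt+dU$ and use Lemma 4.1(2). This gives
$$\Theta^b-\Theta^{b'}\ge T^{-1}E\big[\mathcal J(Z,Z')-\mathcal J(Z,\sigma_1Z')\big]-C,\tag{4.9}$$
where $Z\sim R^{b'}_{z,w}$ and $Z'\sim Q$ are independent, $D=D(z,w)$, and
$$\mathcal J(Z,Z'):=-\int_0^1\Phi(X_{Ts}-X'_{Ts})\,\Gamma(V_{Ts}-V'_{Ts})\cdot D\,\vartheta''(s)\,ds .$$
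We will use $|\mathcal J|\le C$ and the elementary bounds
$$|\Gamma(v+e)-\Gamma(v)|\le\frac{C|e|}{1+|v|},\qquad \Big|\Gamma(v)-\frac v{|v|}\Big|\le\frac C{1+|v|},\qquad \int_0^1\frac{ds}{1+n\vartheta'(s)}\le\frac{C\log n}n\quad(n\ge2).\tag{4.10}$$
There are three kinds of paths $Z'$.

*Paths that start among the spectators.* Replace $Z'$ by the constant path $(X_0',0)$. The two terms in (4.9) then cancel, because $\xi_0$ is $\sigma_1$-invariant. To bound the error, note that (4.2) gives
$$1+\vartheta'(s)|D|/T\le(1+|V_{Ts}|)(2+\|U\|_\infty),\qquad |D|\ge4\ell .$$
By (4.10), the replacement changes each term by at most $C\|V'\|_\infty(1+\|U\|_\infty)T|\log T|$. By (4.7), these paths contribute $O(T|\log T|)=o(m)$ to the expectation.

*Paths from a source to the spectators.* These have $\|V'\|_\infty\ge1/(2T)$. By (4.7), their mass is at most $4MT^2=o(m)$.

*Paths in $N$.* Let $x'$ be the initial position of $Z'$, and let $D'=D(Z_0',Z_T')$. We have $D'_2=-x'_2+O(\omega)$, and $x_2'$ has density at most $C/\rho$ under each source. So the paths in $N$ with $|D-D'|<\sqrt T$ have mass $O(m\sqrt T/\rho)=o(m)$. For the other paths, (4.2) and (4.10) give
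$$|\mathcal J(Z,Z')-J(x,D;x',D')|\le C(1+\|U\|_\infty+\|U'\|_\infty)\sqrt T\,|\log T| .$$
By (4.7), the total error is again $o(m)$. The same estimates hold for $\sigma_1Z'$.

On $N_{ij}$ we have $|J-J_{ij}|\le C\rho$ once $T$ is small. For $ij\ne++$ this holds because $J$ is Lipschitz away from $D=D'$. For $ij=++$ it holds because $\int\vartheta''=0$ and the argument of $\Phi$ is $O(\rho)$.

By (4.7) and $\iota$-invariance, each of $N_{++}$ and $N_{--}$ has $Q$-mass $\frac m2+O(\varepsilon m)+o(m)$. The map $\sigma_1$ sends these events to $N_{+-}$ and $N_{-+}$. Since also $m/T\to\infty$, the left side of (4.8) is at least
$$\frac mT\big(\delta-C\rho-C\varepsilon-o(1)\big),$$
with $C$ independent of $\rho$ and $\varepsilon$. Choosing $\rho$ and $\varepsilon$ small, and then $T$ small, proves (4.8).

#### Step 5: Conclusion

By uniqueness in (F2), $\psi\circ\iota$ is a positive multiple of $\psi$. Since $\iota^2$ is the identity, $\psi\circ\iota=\psi$. Integrating (4.8) against $\varphi(z)\psi(w)\,\mu_{\rm init}(dz)\,dw$ and using $\iota$-invariance, we obtain for small $T$
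$$P(N_{+-}\cup N_{-+})\le e^{-\delta m/(2T)}\,m\le\varepsilon m .$$
Thus $P\in\mathcal C$, and Lemma 4.4 gives an equilibrium in $\mathcal C$. It puts more mass on $N_{++}\cup N_{--}$ than on $N_{+-}\cup N_{-+}$. Its image under $\sigma_1$ is an equilibrium with the opposite preference.

Finally, apply Lemma 4.4 to the $\sigma_1$-invariant admissible laws. This gives a third equilibrium, which puts equal mass on the two events. ∎

### 4.4 Proof of Theorem 2.8

In this proof constants may depend on $T$ and the data. Take $P^1=P^\lambda$ and $P^2=\hat P$. Set $\mathsf H=H(P^1|P^2)$ and $h=H(P^1_T|\mu_{\rm fin})$, and let $\psi$ be the potential of $\hat P$.

We have $p_{\rm fin}(w)=\psi(w)\int\varphi(z)p^{b^2}(z,w)\,\mu_{\rm init}(dz)$, and $\log p^{b^2}$ is bounded on the supports. So $\log\psi-\log p_{\rm fin}$ is bounded on $\{p_{\rm fin}>0\}$. Since $p_{\rm fin}$ is bounded and compactly supported, $e^{|\log\psi|/2}\in L^1(\mu_{\rm fin})$. The Donsker–Varadhan inequality then gives $\log\psi\in L^1(P^1_T)$ and
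$$\int\log\psi\,d(\mu_{\rm fin}-P^1_T)\le h/r+Cr,\qquad 0<r\le1/4 .$$

By optimality of $P^1$, the first bracket in $\mathcal B$ is at least $\lambda h$. Applying (2.2) to the second bracket, we get
$$\lambda h+\mathsf H\le\mathcal B+h/r+Cr .$$
The law $P^1$ has the same bridges as $R^1$, since otherwise replacing them would lower its cost. Its endpoints lie in $\{|z|\le L\}$. So Lemma 4.3 applies with $\eta\le1/2$. Also $|\langle W\rangle_T|\le C\|\nu_T\|^2\le Ch$. Hence $\mathcal B\le\mathsf H/2+Ch$.

Taking $r=2/\lambda$ with $\lambda$ large gives $\mathsf H\le C/\lambda$. By Lemma 4.1(2), $\|Z\|_\infty$ has a second moment under both laws that is bounded uniformly in $\lambda$. Kantorovich duality, the Cauchy–Schwarz inequality and (2.1) then give $\mathcal W_1(P^1,P^2)\le C\sqrt{\mathsf H}$. ∎

## 5 Future direction

**Unsaturated alignment.** Our results do not cover $\Gamma(v)=v$, for which the force is unbounded. The term $v\cdot\nabla_xW$ is then cubic in $v$, and the constant $T^2$ in Theorem 2.9 becomes borderline.

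**Remaining cases.** Theorem 2.6 needs two space dimensions, and we do not know whether (1.2) can have several equilibria when $d=1$. We also do not know whether a single pair of marginals can give several Cucker–Smale equilibria along a sequence $T\to0$. By Theorem 2.4, such a pair would have to be rough or heavy-tailed.

## A Deferred proofs

### A.1 Proof of Lemma 4.1

Under $R^0_{z,w}$, the process $U$ is a Brownian motion conditioned on $U_T=0$ and $\int_0^TU\,dt=0$. By (4.1),
$$dU_t=dB_t+e_t\,dt,\qquad e_t=-\frac{6\int_0^tU\,ds}{(T-t)^2}-\frac{4U_t}{T-t}.$$
Under this conditioning, $U_t=U_t-U_T$ and $\int_0^tU\,ds=\int_t^T(U_T-U_s)\,ds$. Conditioning reduces Gaussian variances, so $e_t$ is a centered Gaussian vector with $E|e_t|^2\le C/(T-t)$. Hence $\int_0^T|e_t|\,dt$ has sub-Gaussian norm at most $C\sqrt T$. For $\zeta$ as in (2), it follows that
$$E^0_{z,w}\exp\big(\zeta^2/(CT)\big)\le2 .\tag{A.1}$$

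By (4.2), $\int_0^T|\dot\gamma^v|\,dt\le CL/T$. Therefore $|\log\mathcal E_b-\int b\cdot dU|\le CL/T$. Together with (A.1), this proves (1). It also shows that the density of $R^b_{z,w}$ with respect to $R^0_{z,w}$ has $L^2$ norm at most $e^{CL/T}$.

The Cauchy–Schwarz inequality and (A.1) now give $E^b_{z,w}\exp(\zeta^2/(CT))\le e^{CL/T}$. Applying Jensen's inequality with a power of order $T/L$ proves (2). In particular,
$$E^b_{z,w}\Big|\int_0^Tg\cdot dV\Big|\le\frac{CL}T\,\|g\|_\infty\qquad\text{for bounded predictable }g.\tag{A.2}$$

For (3), let $\eta$ be the path (4.2) whose pair of endpoints is $h$. It is linear in $h$, with $|\eta|\le C|h|/T$ and $|\dot\eta^v|\le C|h|/T^2$. Under $R^0_{z,w}$, the path $Z+\eta$ has law $R^0_{(z,w)+h}$. By Jensen's inequality,
$$\Theta^b((z,w)+h)-\Theta^b(z,w)\ge E^b_{z,w}\big[\log\mathcal E_b(Z+\eta)-\log\mathcal E_b(Z)\big].$$
Put $b^h_t=b(t,Z_t+\eta_t)$. The expression in brackets is the sum of the linear term
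$$\int(\nabla b\,\eta)\cdot(dV-b\,dt)+\int b\cdot\dot\eta^v\,dt$$
and the remainder
$$\int(b^h-b-\nabla b\,\eta)\cdot(dV-b\,dt)+\int(b^h-b)\cdot\dot\eta^v\,dt-\tfrac12\int|b^h-b|^2dt .$$
Define $\Lambda\cdot h$ as the expectation of the linear term. By (A.2), $|\Lambda|\le CL/T^2$. By (A.2) and Taylor's formula, the expectation of the remainder is at most $CL|h|^2/T^3$ in absolute value. This proves the inequality.

Subdividing a segment and using the inequality in both directions shows that $\Theta^b$ is $CL/T^2$-Lipschitz. The bound for $\log p^b$ follows from (4.1). ∎

### A.2 Proof of Lemma 4.4

By (F1), $H(Q|R^b)\le2H(Q|R^{b'})+T\|b-b'\|_\infty^2$. Comparing with $P^0$, we see that all best responses lie in one set $\{H(\cdot|R^0)\le M'\}$. This set is convex. It is compact in $\mathcal P_1(\Omega)$ because $\|Z\|_\infty$ is sub-Gaussian under $R^0$.

Let $b=b[Q]$ and $b'=b[Q']$. By (2.2), the optimality of $P^{b'}$ and (F1),
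$$H(P^{b'}|P^b)\le\big[H(P^{b'}|R^b)-H(P^{b'}|R^{b'})\big]+\big[H(P^b|R^{b'})-H(P^b|R^b)\big]\le C_T\|b-b'\|_\infty .$$
Since $\|b-b'\|_\infty\le C\,\mathcal W_1(Q,Q')$, the best-response map is continuous. Apply Schauder's theorem on the intersection of the given set with the compact set above. ∎

### A.3 Proof of Theorem 2.7

Constants here may depend on $\mu_{\rm init}$. Let $\gamma$ be the path (4.2) from $0$ to $(e_1,0)$, so that $\dot\gamma^v_{Ts}=T^{-2}\vartheta''(s)e_1$. For an admissible law of finite entropy, let $\tilde a$ be the drift of $V-\gamma^v$.

Since $\dot\gamma^v$ is affine in time, integration by parts shows that $E\int\tilde a\cdot\dot\gamma^vdt$ depends only on the marginals. By (F1), $P^b$ therefore minimizes
$$\frac T2E\int_0^T|\tilde a-b|^2dt-E\int_0^1e_1\cdot b(Ts,Z_{Ts})\,\vartheta''(s)\,ds .\tag{A.3}$$

**The drift and a first equilibrium.** Couple $\mu_{\rm init}$ with itself independently inside position cubes of side $T$. Fill in the bridges $R^0_{z,w}$ and add $\gamma$. By (4.1), the resulting admissible law $Q^0$ has $TE\int|\tilde a|^2dt\le C$. By (A.3), the same holds for $P^0$. Hence there is $L_0\ge1$ such that $E^{P^0}|e_2\cdot V_t|\le L_0$ for all $t\le T\le1$.

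Choose smooth functions with values in $[0,1]$ as follows:

- $g=0$ on $(-\infty,2L_0]$, and $g=1$ on $[2L_0+1,\infty)$;
- $h_1=1$ on $[0.1,0.3]$, and $h_1=0$ outside $(0.05,0.4)$;
- $h_2=0$ on $(-\infty,1/2]$, and $h_2=1$ on $[3/4,\infty)$.

For a constant $K$ to be fixed, define
$$f(z,\mu):=Ke_1\,g(v_2)\,h_1\Big(\int x_1'\,d\mu\Big)\,h_2\Big(\int g(v_2')\,d\mu\Big).$$
Markov's inequality gives $b[P^0]=0$, so $P^0$ is an equilibrium.

**A second equilibrium.** Let $I=[1/4,1/3]$. Let $\mathcal C'$ consist of the admissible laws such that
$$|E[e_1\cdot X_{Ts}]-\vartheta(s)|\le0.01\quad(s\in[0,1]),\qquad E\,g(e_2\cdot V_{Ts})\ge3/4\quad(s\in I).$$
This set is closed and convex, and it does not contain $P^0$.

Take $\phi\in C_c^\infty(0,1)$ with zero integral. Let $Q^1$ be $Q^0$ shifted by the path that starts at $0$ and has velocity $\phi(t/T)e_2$. Then $Q^1$ is admissible, and $TE\int|\tilde a|^2dt\le C$. Fix $\phi$ large enough on $[0.1,0.45]$. By (4.2) and (A.1), $g(e_2\cdot V_{Ts})=1$ on that interval with $Q^1$-probability $1-o(1)$ as $T\to0$. In particular, $Q^1\in\mathcal C'$ for small $T$.

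For $Q\in\mathcal C'$ we have $b[Q](t,z)=Ke_1g(v_2)\chi(t/T)$. Here $0\le\chi\le1$, $\chi=1$ on $I$, and $\chi=0$ outside $[0.1,0.45]$. Comparing the best response with $Q^1$ in (A.3) gives
$$\frac T2E\int_0^T|\tilde a-b|^2dt+K\int_0^1\chi\,\vartheta''\,E\big[1-g(e_2\cdot V_{Ts})\big]ds\le C+K^2T^2+K\,o(1).$$
Both terms on the left are nonnegative, and $\vartheta''\ge2$ on $I$. So, for $T\le T_1(K)$, the best response satisfies
$$TE\int_0^T|\tilde a|^2dt\le C,\qquad \int_IE\big[1-g(e_2\cdot V_{Ts})\big]ds\le C/K,$$
with $C$ independent of $K$.

The first bound gives $E[e_1\cdot X_{Ts}]=\vartheta(s)+O(T)$. It also shows that $s\mapsto E\,g(e_2\cdot V_{Ts})$ is $\frac12$-Hölder, with a constant independent of $K$. For $K$ large, the second bound then forces this function to be at least $3/4$ on all of $I$.

Fix such a $K$. The best response preserves $\mathcal C'$ for all small $T$, and Lemma 4.4 gives an equilibrium different from $P^0$. ∎
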